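# Localization of an impenetrable mobile impurity in an Anderson insulator at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disorder-free particle moving through an Anderson insulator is a minimal quantum bath that can itself become localized. Simulations have been read both as evidence for this many-body localization proximity effect and as evidence that it is transient. In this work we prove that the effect is permanent at infinite on-site repulsion. For an insulator with localization length $\xi$ and density $\nu$ we derive the stability criterion $8\xi s(\nu)<\nu$, where $s$ is the entropy per site. It is met at strong disorder for every density, and at high density for every disorder strength. Under this criterion any finite number of clean bosons stays exponentially localized, uniformly in time and system size. The density imbalance persists and the number entropy remains bounded. A single impurity is also localized in all but a vanishing fraction of the eigenstates. The proof makes no assumption on level statistics. At finite interaction $U$ the localization bound extends to times $t\ll|U|$.

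## I. Introduction

A many-body localized (MBL) system does not act as its own heat bath [1], but it may be thermalized by an external one. For a small bath there are two possible outcomes. The bath may absorb nearby localized degrees of freedom one after another and set off an avalanche [2]. It may instead be localized by the system, which Nandkishore called the MBL proximity effect [3]. This competition has been probed with cold atoms [4].

Brighi, Michailidis, Kirova, Abanin and Serbyn studied a minimal version of the problem [5,6]: one disorder-free boson coupled to a finite-density Anderson insulator by an on-site interaction $U$. A two-particle resonance estimate and simulations on up to 60 sites indicated that the impurity is localized at strong disorder and interaction. Sierant, Chanda, Lewenstein and Zakrzewski followed the same model to longer times and found subdiffusive spreading at the same parameters [7]. They left open whether localization survives at larger disorder or interaction, where the relevant times are beyond numerical reach.

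Existing rigorous results do not decide this question. Proofs of MBL in spin chains use a random field on every spin, together with an assumption on level statistics or a special distribution of couplings [8,9]. De Roeck and Hannani proved localization in the quantum sun model, where a static bath is coupled to independent spins with exponentially decaying strength [10]. Anderson chains with a static local interaction have logarithmic light cones [11], which do not control infinite times. Localization is also known for a tracer with its own random potential at zero energy density [12]. The impurity of Ref. [5] is mobile, feels no disorder, and is immersed in a gas at finite energy density.

In this work we consider that model at $U=\infty$, with arbitrary impurity hopping. We prove that the clean bosons remain exponentially localized for all times, in chains of any length, provided
$$
8\,\xi\,s(\nu)<\nu,\qquad s(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu). \tag{1}
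$$
To our knowledge this is the first proof of the proximity effect in this model. The criterion does not depend on the number of clean bosons, so no finite bath of this kind starts an avalanche.

The argument has three ingredients. First, impenetrable particles cannot pass each other, so a bath confined to a box stays a finite fraction of the box away from its walls. Krause *et al.* noted a blocking effect of this kind for doublons in the Hubbard chain [13]. Second, the classical concavity of eigenvalue sums [14] bounds the equilibration time of a box by the square of its Hilbert-space dimension. Third, when this time is shorter than the time needed to sense the walls, time-averaged densities converge as the box grows. Time averaging as a source of integrals of motion goes back to Ref. [15], and the comparison of nested systems is in the spirit of Ref. [10].

Section II defines the model and the initial states. Section III constructs the conserved densities and derives the criterion. Section IV treats quench dynamics and Section V treats eigenstates. Technical estimates are proved in the appendices.

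## II. Model

### A. Hamiltonian

Let $\Lambda\subset\mathbb Z$ be an interval of $L$ sites containing the origin, with open boundaries. Two species of hard-core bosons, disordered ($d$) and clean ($c$), are described by
$$
H_U=\sum_i\big(d_i^\dagger d_{i+1}+t_c\,c_i^\dagger c_{i+1}+\mathrm{h.c.}\big)+\sum_i\epsilon_i n_{d,i}+U\sum_i n_{c,i}n_{d,i}. \tag{2}
$$
The $\epsilon_i$ are independent and uniform on $[-W,W]$, and $t_c$ is any real number. We write $H$ for the $U=\infty$ Hamiltonian, which is the projection of (2) onto states with no doubly occupied site. Disorder averages are denoted by $\mathbb E$.

Let $h_I$ be the one-particle Anderson Hamiltonian on an interval $I$, and $h=h_\Lambda$. We call $\xi$ a localization length if, for some $C_0$,
$$
\mathbb E\,\big|\langle x|e^{-ith_I}|y\rangle\big|\le C_0e^{-|x-y|/\xi}\qquad\text{for all } I,x,y,t. \tag{3}
$$
A finite $\xi$ exists for every $W>0$ by the Kunz–Souillard theorem [16,17]. For $W>e$, Appendix A shows that one may take
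$$
1/\xi=\ln\frac{W}{e\ln W}. \tag{4}
$$
Summing (3) gives, for any set of sites $Y$ with indicator $\chi_Y$,
$$
\mathbb E\,\big\|\chi_Ye^{-ith_I}|x\rangle\big\|\le Ce^{-\operatorname{dist}(x,Y)/\xi}. \tag{5}
$$

The Hamiltonian $H$ conserves the left-to-right order of the species. Fix a sector with $N$ particles, and let $\mathcal C\subset\{1,\dots,N\}$ be the ranks of the $N_c\ge1$ clean bosons. A configuration is then specified by its occupied sites, so the sector is the $N$-particle space of spinless fermions $f_x$. Nearest-neighbor hopping produces no signs in this representation.

Let $n_x=f_x^\dagger f_x$, and let $N_{<x}$ and $N_{>x}$ count all particles on either side of $x$. Then $n_{c,x}=n_x\mathbf 1[N_{<x}+1\in\mathcal C]$ and $n_{d,x}=n_x-n_{c,x}$. With $d\Gamma(a)=\sum_{x,y}a_{xy}f_x^\dagger f_y$,
$$
H=H^0+V,\qquad H^0=d\Gamma(h),\qquad
V=\sum_x\big[-\epsilon_x+(t_c-1)(f^\dagger_{x+1}+f^\dagger_{x-1})f_x\big]n_{c,x}. \tag{6}
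$$
The many-body operator $V$ moves with the bath. It obeys $\|V\|\le N_c(W+2|t_c-1|)$ and is not assumed to be small.

### B. Initial states

Let $N_B$ be the number of particles from the leftmost to the rightmost $c$-boson, inclusive. Let $N_\pm$ be the numbers of $d$-bosons to the right and left of this block. These three numbers are constant in a sector. For an integer $k\ge1$ set
$$
\rho_k^+=N_+-N_{>k},\qquad \rho_k^-=N_--N_{<-k}.
$$
When the block lies in $[-k,k]$, $\rho_k^\pm$ counts the $d$-bosons between the block and the site $\pm k$, that site included. Let $k_+$ and $k_-$ be the numbers of sites of $\Lambda$ in $[1,k]$ and $[-k,-1]$.

Fix a density $0<\nu<1$, a tolerance $0<\eta\le\nu/4$, and an integer $R\ge N_B/\eta$. We denote by $G$ the projector onto the *homogeneous* configurations, those with
$$
|\rho_k^\pm-\nu k_\pm|\le\eta k\qquad\text{for all }k\ge R. \tag{7}
$$
We assume $G\ne0$. The density waves of Refs. [5,7], with the impurity at the origin, satisfy (7) with $R=\lceil1/\eta\rceil$. A density wave with arbitrarily many clean bosons in $[-b,b]$ satisfies it with $R=\lceil(2b+1)/\eta\rceil$. Random product states of density $\nu$ satisfy it with high probability for large $R$.

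Throughout, $C$ and $\gamma$ are positive constants that may change from line to line. They depend only on $W,t_c,\nu,\eta,\xi,C_0$, and never on $\Lambda$, $R$, $N_c$ or the sector.

## III. Time-averaged densities and criterion for stability of localization

For a Hamiltonian $K$ we write
$$
O^K(t)=e^{itK}Oe^{-itK},\qquad [O]^K_T=\frac1T\int_0^TO^K(t)\,dt .
$$
The limit $[O]^K_\infty$ commutes with $K$.

### A. Confinement in a box

For $k\ge R$, let $\Pi_k^\pm$ project onto configurations with $|\rho_k^\pm-\nu k_\pm|\le2\eta k$, and let $\Pi_k=\Pi_k^+\Pi_k^-$. Then $\Pi_kG=G$. For $k\ge\max(R,L)$ the $\rho_k^\pm$ are constants, so $\Pi_k=1$.

Put $\kappa=\nu-2\eta\ge2\eta$. In the range of $\Pi_k$ every clean boson lies in $[-y_k,y_k]$, where
$$
y_k=\lfloor(1-\kappa)k\rfloor\le k-1. \tag{8}
$$
Indeed, the rightmost one is followed by $\rho_k^+$ particles on sites up to $k_+$. Its position is therefore at most $k_+-\rho_k^+\le(1-\nu)k+2\eta k$. The left side is symmetric.

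Let $h_k$ be $h$ with the bonds leaving the box $\Lambda_k=\Lambda\cap[-k,k]$ removed, and set
$$
H_k^0=d\Gamma(h_k),\qquad H_k=H_k^0+V.
$$
By (8), both operators commute with $\Pi_k$. On its range they conserve $N_{>k}$ and $N_{<-k}$. At fixed values of these two numbers, each Hamiltonian is a sum of independent terms for the box and the two exterior regions.

There are at most $(4\eta k+1)^2$ such pairs of values. The box contains $p=N_B+\rho_k^++\rho_k^-$ particles, so $\big|p-\nu|\Lambda_k|\big|\le6\eta k$. Since $\binom mp\le\nu^{-p}(1-\nu)^{p-m}$, the direct sum of all the box spaces has dimension
$$
D_k\le Ck^2e^{2s_\eta k},\qquad s_\eta=s(\nu)+3\eta\Big|\ln\frac{1-\nu}{\nu}\Big|. \tag{9}
$$

### B. Equilibration time of a box

Small level spacings could make time averages in the box converge arbitrarily slowly. A single random on-site energy excludes this for the density to which it couples.

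**Lemma 1.** *Let $K(\lambda)=K_0+\lambda n$ be Hermitian $D\times D$ matrices with $0\le n\le1$, and let $\lambda$ be uniform on $[-W,W]$. Then*
$$
\mathbb E\,\big\|[n]_T^{K(\lambda)}-[n]_\infty^{K(\lambda)}\big\|\le\frac{D}{\sqrt{2WT}}. \tag{10}
$$

*Proof.* Let $E_1\le\dots\le E_D$ be the eigenvalues and $S_r=E_1+\dots+E_r$. By Ky Fan's principle [14], $S_r(\lambda)$ is the minimum of $\operatorname{tr}PK(\lambda)$ over projectors $P$ of rank $r$. Hence $S_r$ is concave, with slope between $0$ and $r$. It is piecewise analytic, so $-S_r''\ge0$ almost everywhere and $\int(-S_r'')\,d\lambda\le r$.

Wherever $E_r<E_{r+1}$, second-order perturbation theory gives
$$
-S_r''=2\sum_{a\le r<b}\frac{|n_{ab}|^2}{E_b-E_a}.
$$
Every pair with $E_a<E_b$ is separated by at least one such $r$. Summing over $r<D$ gives the sum rule
$$
\int_{-W}^{W}d\lambda\sum_{a,b:\,E_a\ne E_b}\frac{|n_{ab}|^2}{|E_a-E_b|}\le\frac{D^2}{2}.
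$$

The matrix elements of $[n]_T-[n]_\infty$ vanish for $E_a=E_b$. The others have squared modulus $|n_{ab}|^2\sin^2x/x^2$, with $x=(E_a-E_b)T/2$. Since $\sin^2x/x^2\le1/|x|$, the mean squared Hilbert–Schmidt norm is at most $D^2/(2WT)$. This implies (10). ∎

For $j\in\Lambda_k$, the box part of $H_k$ depends on $\epsilon_j$ only through the term $\epsilon_jn_{d,j}$. Conditioning on the other site energies and using (9), we obtain
$$
\mathbb E\,\big\|\big([n_{d,j}]^{H_k}_T-[n_{d,j}]^{H_k}_\infty\big)\Pi_k\big\|\le Ck^2e^{2s_\eta k}\,T^{-1/2}. \tag{11}
$$
The same bound holds for $n_j$ evolving under $H_k^0$.

### C. Logarithmic light cone

The next two estimates are proved in Appendix B. The first says that the walls of the box are sensed only after an exponentially long time. The second says the same of the bath, for a site that it cannot reach.

**Lemma 2.** *For $k\ge R$, $j\in\Lambda_k$ and $t\ge0$,*
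$$
\mathbb E\,\big\|\big(n_{d,j}^H(t)-n_{d,j}^{H_k}(t)\big)\Pi_k\big\|\le Ck\,t^2e^{-\kappa k/\xi}+Ct\,e^{-(k-|j|)/\xi}. \tag{12}
$$
*The same bound holds with $n_j,H^0,H_k^0$ in place of $n_{d,j},H,H_k$. If $|j|>y_k$, then also*
$$
\mathbb E\,\big\|\big(n_{d,j}^{H_k}(t)-n_j^{H_k^0}(t)\big)\Pi_k\big\|\le Ck\,t\,e^{-(|j|-y_k)/\xi}. \tag{13}
$$

### D. Analytic criterion for stability of localization

By (11), the box equilibrates in a time of order $e^{4s_\eta k}$. By Lemma 2, a site midway between $y_k$ and $k$ evolves freely for a time of order $e^{\kappa k/2\xi}$. Criterion (1) says that the first time is the shorter one.

From now on we assume (1), and take $\eta$ so small that there is a number $\tau$ with
$$
4s_\eta<\tau<\frac{\kappa}{2\xi}. \tag{14}
$$
Define
$$
M=\frac1{1-\kappa/2}>1,\qquad Q_r=\prod_{k\ge Mr}\Pi_k .
$$

**Proposition 3.** *For every site with $|j|\ge R$, the quantity*
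$$
b_j=\big\|\big([n_{d,j}]^H_\infty-[n_j]^{H^0}_\infty\big)Q_{|j|}\big\|
$$
*satisfies $\mathbb E\,b_j\le Ce^{-\gamma|j|}$.*

*Proof.* Write $A_k=[n_{d,j}]^{H_k}_\infty$, $A_k^0=[n_j]^{H_k^0}_\infty$, $T_k=e^{\tau k}$ and $k_0=\lceil M|j|\rceil$. For $k\ge k_0$ we have $k-|j|\ge\kappa k/2$.

Apply (11) and (12) to the box $k'=k$ or $k'=k+1$, using the time $T_k$ in both cases. This gives
$$
\mathbb E\big\|\big([n_{d,j}]^H_{T_k}-A_{k'}\big)\Pi_{k'}\big\|
\le Ck^2\Big(e^{(2s_\eta-\tau/2)k}+e^{(2\tau-\kappa/\xi)k}+e^{(\tau-\kappa/2\xi)k}\Big).
$$
All three exponents are negative by (14). Subtracting the two cases yields
$$
\mathbb E\|(A_{k+1}-A_k)Q_{|j|}\|\le Ce^{-\gamma k}.
$$

For large $k$ the box is the whole chain, and $A_k=[n_{d,j}]^H_\infty$. Summing over $k\ge k_0$ therefore gives
$$
\mathbb E\big\|\big([n_{d,j}]^H_\infty-A_{k_0}\big)Q_{|j|}\big\|\le Ce^{-\gamma|j|}.
$$
The same argument with $V=0$ compares $[n_j]^{H^0}_\infty$ with $A_{k_0}^0$.

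It remains to compare $A_{k_0}$ with $A^0_{k_0}$. Minimality of $k_0$ gives $|j|-y_{k_0}>\kappa k_0/2-1\ge0$. Use (11) to replace both operators by their averages over the time $T_{k_0}$. By (13), these averages differ on the range of $\Pi_{k_0}$ by at most $Ck_0e^{(\tau-\kappa/2\xi)k_0}$ in mean norm. ∎

Thus $H$ has exactly conserved operators that are exponentially close to those of the Anderson insulator, on states that are homogeneous at larger scales.

Criterion (1) holds for every $W>0$ when $\nu$ is close enough to one, because $s(\nu)\to0$. By (4), it also holds for every $\nu$ when $W$ is large enough. Sufficient values are:

| Density | Disorder |
|---|---|
| $\nu=1/3$ | $W\ge3\times10^8$ |
| $\nu=1/2$ | $W\ge3\times10^6$ |
| $\nu\ge0.996$ | $W\ge6.5$ |

## IV. Quench dynamics

### A. Localization of the clean bosons

Proposition 3 applies only while the state remains homogeneous. We now show that homogeneity at large scales enforces homogeneity at smaller scales, which closes the argument. Let $P_r$ project onto configurations with at least one clean boson outside $[-r,r]$.

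**Theorem 4.** *Assume (1), and fix $\eta$ as in (14). For every chain and every integer $r\ge R$,*
$$
\mathbb E\,\sup_{t\in\mathbb R}\big\|P_re^{-itH}G\big\|\le\mathbb E\,\sup_{t\in\mathbb R}\big\|(1-\Pi_r)e^{-itH}G\big\|\le Ce^{-\gamma r}. \tag{15}
$$

This is a bound on the operator norm. It covers all states in the range of $G$, including entangled and disorder-dependent ones. For a single impurity at position $X$, it implies $\mathbb E\sup_t\langle X^2(t)\rangle\le R^2+C$.

*Proof.* The first inequality follows from (8). The second is proved in three steps.

*Step 1: a conserved operator close to $N_{>r}$.* The operator
$$
A=\sum_{j>r}[n_{d,j}]^H_\infty
$$
commutes with $H$. Its free counterpart is $\sum_{j>r}[n_j]^{H^0}_\infty=d\Gamma(w)$, where $w=[\chi]^h_\infty$ and $\chi$ is the indicator of $x>r$.

The norm of $(\chi^h(t)-\chi)|x\rangle$ equals that of the part of $e^{-ith}|x\rangle$ on the other side of the cut. Equation (5) and Fatou's lemma therefore give
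$$
\mathbb E\,\|(w-\chi)|x\rangle\|\le Ce^{-|x-r|/\xi}. \tag{16}
$$

Let $\ell=\lfloor\eta r/8\rfloor$ and $J=(r-\ell,r+\ell\,]\cap\Lambda$. Define
$$
B=N_{>r+\ell}+d\Gamma(\chi_Jw\chi_J).
$$
With $v=w-\chi$, we have $d\Gamma(w)-B=d\Gamma(v-\chi_Jv\chi_J)$. The trace norm of $v-\chi_Jv\chi_J$ is at most $2\sum_{x\notin J}\|v|x\rangle\|$, and $\|d\Gamma(a)\|\le\|a\|_1$ for any $a$. Hence (16) and Proposition 3 give
$$
\beta:=\|(A-B)Q_r\|,\qquad\mathbb E\,\beta\le\sum_{j>r}Ce^{-\gamma j}+Ce^{-\ell/\xi}\le Ce^{-\gamma r}. \tag{17}
$$
Since $0\le r-\ell$ and $r+\ell\le Mr$, the operator $B$ commutes with $Q_r$.

*Step 2: detecting a violation of homogeneity.* The two terms of $B$ commute, and the second has spectrum in $[0,2\ell]$. A configuration with $N_{>r}=m$ therefore lies in the spectral subspace of $B$ for the interval $[m-2\ell,m+2\ell]$. Note that $2\ell\le\eta r/4$.

Choose a smooth function $0\le F\le1$ that vanishes on $[-5/4,5/4]$ and equals one outside $(-7/4,7/4)$. For a Hermitian operator $O$, put
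$$
\Phi(O)=F\Big(\frac{N_+-\nu r_+-O}{\eta r}\Big).
$$
Condition (7) and the definition of $\Pi_r^+$ imply
$$
\Phi(B)G=0,\qquad(1-\Pi_r^+)\Phi(B)=1-\Pi_r^+. \tag{18}
$$

Because $[B,Q_r]=0$, Duhamel's formula gives $\|(e^{i\theta A}-e^{i\theta B})Q_r\|\le|\theta|\beta$. The Fourier transform of $1-F$ decays rapidly and $\eta r\ge1$, so
$$
\|(\Phi(A)-\Phi(B))Q_r\|\le C\beta. \tag{19}
$$

Using (18), (19) and $\|\Phi(A)-\Phi(B)\|\le1$, we find
$$
\|(1-\Pi_r^+)e^{-itH}G\|\le\|\Phi(A)e^{-itH}G\|+C\beta+\|(1-Q_r)e^{-itH}G\|.
$$
The operator $A$ is conserved, so the first term on the right equals $\|\Phi(A)G\|$. This is at most $C\beta$, by (18), (19) and $Q_rG=G$. The same reasoning applies to $\Pi_r^-$.

*Step 3: induction from large scales.* Let $a_r$ denote the middle expression in (15). Step 2, together with $1-Q_r\le\sum_{k\ge Mr}(1-\Pi_k)$, gives
$$
a_r\le C_1e^{-\gamma r}+2\sum_{k\ge Mr}a_k,\qquad r\ge R. \tag{20}
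$$

Since $M>1$, there is an $r_0$, depending only on $M$ and $\gamma$, such that $4\sum_{k\ge Mr}e^{-\gamma k}\le e^{-\gamma r}$ for $r\ge r_0$. We have $a_k=0$ for $k\ge\max(R,L)$. Downward induction in (20) then gives $a_r\le2C_1e^{-\gamma r}$ for all $r\ge\max(R,r_0)$. For $R\le r<r_0$, the bound $a_r\le1$ suffices after enlarging $C$. ∎

### B. Imbalance and number entropy

Take a homogeneous configuration as the initial state. Let $\bar n_j$ be the infinite-time average of $\langle n_{d,j}\rangle$ under $H$, and let $\bar n_j^{\rm And}$ be the same average at $U=0$. Let $S_n(i,t)$ be the number entropy at the cut $i$, which is the Shannon entropy of the distribution of $N_{>i}$. In a fixed sector, $N_{>i}$ determines the numbers of both species on either side of the cut.

**Theorem 5.** *Under the assumptions of Theorem 4, for $|j|\ge R$ and every cut $i$,*
$$
\mathbb E\,|\bar n_j-\bar n_j^{\rm And}|\le Ce^{-\gamma|j|}, \tag{21}
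$$
$$
\mathbb E\sup_t\big\|\big(N_{>i}^H(t)-N_{>i}\big)G\big\|\le2R+C,\qquad
\mathbb E\sup_tS_n(i,t)\le\ln R+C. \tag{22}
$$

*Proof.* Since $Q_{|j|}G=G$, the number $\bar n_j$ differs from $\langle[n_j]_\infty^{H^0}\rangle$ by at most $b_j$. The latter is the time average of $\sum_x|\langle j|e^{-ith}|x\rangle|^2$, summed over all initially occupied sites $x$. Omitting the sites of the clean bosons gives $\bar n_j^{\rm And}$. Those sites satisfy $|x|\le(1-\kappa)|j|$, so by (3) their mean contribution is exponentially small in $|j|$. This proves (21).

For a cut $r\ge R$, the operator $A$ of Step 1 obeys
$$
\|(N_{>r}-A)e^{-itH}G\|\le\|w-\chi\|_1+\sum_{j>r}\Big(b_j+\|(1-Q_j)e^{-itH}G\|\Big).
$$
By (15), (16) and Proposition 3, the supremum over $t$ of the right side has mean at most $C$. Since $A$ is conserved, the first bound in (22) follows for $i\ge R$. It follows by reflection for $i<-R$. For the remaining cuts, use $0\le N_{>i}-N_{>R}\le2R$.

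The supremum $\sigma$ in the first bound of (22) bounds the standard deviation of $N_{>i}$ at all times. An integer variable with variance at most $\sigma^2$ has entropy at most $\frac12\ln[2\pi e(\sigma^2+1/12)]$. Jensen's inequality gives the second bound. ∎

Summing (21) over sites shows that the long-time imbalance of a density wave equals that of the Anderson insulator, up to $O(R/L)$. Equation (22) shows that the slow growth of number entropy seen in Ref. [5] must saturate in the regime considered here.

### C. Doublons and finite interaction

At $U=\infty$ there is a second band of states, in which the impurity always shares its site with a $d$-boson. The transformation $d_i\leftrightarrow d_i^\dagger$ maps this band to the one above, with $\epsilon_i\to-\epsilon_i$ and $\nu\to1-\nu$. A doublon is therefore localized for all times whenever $8\xi s(\nu)<1-\nu$. In a sufficiently dilute insulator this holds at any given disorder strength.

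For one impurity at finite $U$, Appendix C and Theorem 4 give, for $r\ge R$ and uniformly in $L$,
$$
\mathbb E\sup_{|t|\le t_0}\|P_re^{-itH_U}G\|\le Ce^{-\gamma r}+\frac{C(1+t_0)}{|U|}. \tag{23}
$$

## V. Eigenstates

We now take $N_c=1$ and $t_c\ne0$, and choose eigenstates of $H$ with a definite ordering of the species.

The spectrum in each sector is almost surely simple. To see this, take $\epsilon_i=\lambda2^i$ and let $\lambda\to\infty$. Different configurations of the $d$-bosons separate in energy. For each of them, the impurity has the simple spectrum of a hopping matrix on an interval. The discriminant is thus a nonzero polynomial in the $\epsilon_i$, and it vanishes with probability zero.

For a normalized eigenstate $\Psi$ of energy $E$, the projector $|\Psi\rangle\langle\Psi|$ is then the time average of $e^{it(E-H)}$ within the sector. Hence every eigenstate obeys
$$
\|P_r\Psi\|\,\|G\Psi\|\le\sup_t\|P_re^{-itH}G\|. \tag{24}
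$$
An eigenstate with appreciable weight on homogeneous configurations is therefore localized. This covers almost all of them.

**Theorem 6.** *Assume (1), and let the number of $d$-bosons be within one of $\nu L$. There is a constant $a$ for which the following holds with probability at least $1-C/L$. For all but a fraction $2/L$ of the eigenstates $\Psi$ of $H$, there is a site $x$ such that*
$$
\langle\Psi|\mathbf 1[|X-x|>r]|\Psi\rangle\le e^{-\gamma r}\qquad\text{for all integers }r\ge a\ln L.
$$

*Proof.* Let $R=\lceil a\ln L\rceil$. Let $G_x$ project onto configurations with the impurity at $x$ that satisfy (7) with the origin moved to $x$.

Consider a uniformly random configuration with the impurity at $x$. Then $\rho_k^\pm$ is hypergeometric, with mean within $2$ of $\nu k_\pm$. By Hoeffding's inequality for sampling without replacement [18], each condition in (7) fails with probability at most $2e^{-2(\eta k-2)^2/k}$.

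For large $a$, the normalized trace of $1-\sum_xG_x$ is therefore at most $1/L$. By Markov's inequality, all but a fraction $2/L$ of the eigenstates have $\sum_x\|G_x\Psi\|^2\ge1/2$. Each of these has $\|G_x\Psi\|^2\ge1/(2L)$ for some $x$.

Let $Y_{x,m,r}$ be the right side of (24) for the center $x$ and the sector $m$. There are at most $L$ values each of $x$ and $m$. With $\gamma$ as in (15),
$$
\mathbb E\sum_{x,m}\sum_{r\ge R}e^{\gamma r/2}\,Y_{x,m,r}\le CL^2 .
$$
With probability at least $1-C/L$, we thus have $Y_{x,m,r}\le L^3e^{-\gamma r/2}$ for all $x$, $m$ and $r\ge R$. Equation (24) then bounds the stated probability by $2L^7e^{-\gamma r}$. This is at most $e^{-\gamma r/2}$ when $a\ge16/\gamma$. Renaming $\gamma$ completes the proof. ∎

## VI. Discussion

We have proved that an Anderson insulator at finite density localizes an impenetrable, disorder-free bath for all times. In the limit $U=\infty$ this establishes the proximity effect proposed for this model in Refs. [5,6]. It also extends the effect from one impurity to any finite number. The perturbative two-particle condition of Ref. [5] is replaced by criterion (1), which accounts for many-body resonances of every order.

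Criterion (1) has the form expected from avalanche theory [2], in that it compares the inverse localization length with an entropy density. The factor $\nu$ appears because the bath can compress the insulator and so approach distant sites. We do not expect the constant $8$ to be optimal, and the resulting disorder thresholds at moderate density are very large.

Several questions remain open. Our results do not cover the parameters $U=12$, $W=6.5$, $\nu=1/3$ simulated in Refs. [5,7], and they do not conflict with the subdiffusion found in Ref. [7]. At finite $U$ the impurity can pass the $d$-bosons, and the confinement (8) is lost. Heuristic arguments about mobile ergodic bubbles [19] suggest that localization may then fail at very long times, but we prove nothing beyond (23). We have also not treated a finite density of clean bosons, or proved an area law for the full eigenstate entanglement.

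## Appendix A: Localization length at strong disorder

This is a standard fractional-moment estimate [20], included to obtain the explicit value (4). Let $\varphi_\alpha$ be the eigenvectors of $h_I$. Take $x<y$ and $0<\theta<1$.

Let $g_j(E)$ be the Green function at site $j$ of $h_I$ restricted to the sites $\ge j$. It obeys $g_j=(\epsilon_j-E-g_{j+1})^{-1}$. Away from the poles of these functions, an eigenvector of energy $E$ satisfies $\varphi(j)=-g_j(E)\varphi(j-1)$ for $j>x$.

Let $\mu_x$ be the spectral measure of $|x\rangle$. Spectral averaging gives $\int d\epsilon_x\,\mu_x(dE)\le dE$. The $g_j$ with $j>x$ do not depend on $\epsilon_x$, so their poles almost surely carry no weight. Therefore
$$
\mathbb E\sum_\alpha|\varphi_\alpha(x)|^{2-\theta}|\varphi_\alpha(y)|^\theta
\le\frac1{2W}\int_{-W-2}^{W+2}dE\;\mathbb E\prod_{j=x+1}^y|g_j(E)|^\theta .
$$

Now average over $\epsilon_{x+1},\dots,\epsilon_y$, in this order. Each average contributes a factor of at most $W^{-\theta}/(1-\theta)$. The same bound holds with $x$ and $y$ exchanged. The Cauchy–Schwarz inequality then gives
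$$
\mathbb E\sum_\alpha|\varphi_\alpha(x)\varphi_\alpha(y)|\le\Big(1+\frac2W\Big)\Big(\frac{W^{-\theta}}{1-\theta}\Big)^{|x-y|}.
$$
The left side bounds that of (3). Choosing $\theta=1-1/\ln W$ gives (4).

## Appendix B: Proof of the light-cone estimates

**Second quantization.** Let $\Gamma(a)=a\otimes\dots\otimes a$ act on antisymmetric states. For contractions $a$ and $a'$,
$$
\|\Gamma(a)-\Gamma(a')\|\le\|a-a'\|_1. \tag{B1}
$$
Indeed, the derivative of $\Gamma$ at $a$ in the direction $|g\rangle\langle g'|$ is $f^\dagger(g)\Gamma(a)f(g')$. Its norm is at most $\|g\|\|g'\|$. Inequality (B1) follows from the singular value decomposition of $a-a'$ and integration along the segment from $a'$ to $a$.

**Commutation with outer operators.** Call an operator *$z$-outer* if it is a product of two number-conserving operators, one acting on the sites $x>z$ and one on the sites $x<-z$. Such an operator $O$ commutes with $n_{c,j}$ and $n_{d,j}$ for $|j|\le z$, because these depend only on $n_j$ and $N_{<j}$. Moreover,
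$$
[V,O]\,\Pi_k=0\qquad\text{if }z=y_k+1. \tag{B2}
$$
To see this, note that the terms of $V$ with $|x|\le y_k$ commute with $O$. The other terms annihilate every state whose clean bosons all lie in $[-y_k,y_k]$. That space of states contains the range of $\Pi_k$ and is preserved by $O$.

**Approximating the effect of the walls.** Let $u_t=e^{-ith}e^{ith_k}$, so that
$$
u_t-1=-i\int_0^te^{-it'h}(h-h_k)e^{it'h_k}\,dt'. \tag{B3}
$$
For $0\le z\le k$, let $\chi_\pm$ be the indicators of $\pm x>z$, and let $\chi_0=1-\chi_+-\chi_-$. Define the contraction
$$
\tilde u_t=\chi_0+\chi_+u_t\chi_++\chi_-u_t\chi_- .
$$
Then $\Gamma(\tilde u_t)$ is $z$-outer.

The integrand in (B3) is a sum of at most four terms $|g\rangle\langle g'|$. Here $g$ and $g'$ are unit vectors evolved from the two ends of one removed bond. For the right bond,
$$
\Big\||g\rangle\langle g'|-\sum_\pm\chi_\pm|g\rangle\langle g'|\chi_\pm\Big\|_1\le2\|(1-\chi_+)g\|+\|(1-\chi_+)g'\|.
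$$
The left bond is symmetric. The estimate (5) applies to both $h$ and $h_k$. Together with (B1) it gives
$$
\mathbb E\,\|\Gamma(u_t)-\Gamma(\tilde u_t)\|\le Ct\,e^{-(k-z)/\xi}. \tag{B4}
$$

**Proof of (12).** We have $\Gamma(u_t)=e^{-itH^0}e^{itH_k^0}$, and therefore
$$
\frac d{dt}\,e^{itH}\Gamma(u_t)e^{-itH_k}\Pi_k=i\,e^{itH}[V,\Gamma(u_t)]\,\Pi_k\,e^{-itH_k}.
$$
Use (B2) and (B4) with $z=y_k+1$, together with $\|V\|\le Ck$ and $k-y_k\ge\kappa k$. Integration over time gives
$$
\delta:=\big\|\big(e^{-itH}-\Gamma(u_t)e^{-itH_k}\big)\Pi_k\big\|,\qquad\mathbb E\,\delta\le Ck\,t^2e^{-\kappa k/\xi}.
$$
Since $n_{d,j}^{H_k}(t)$ commutes with $\Pi_k$,
$$
\begin{aligned}
\big\|\big(n^H_{d,j}(t)-n_{d,j}^{H_k}(t)\big)\Pi_k\big\|
&=\big\|n_{d,j}e^{-itH}\Pi_k-e^{-itH}\Pi_k\,n_{d,j}^{H_k}(t)\big\|\\
&\le2\delta+\|[n_{d,j},\Gamma(u_t)]\|.
\end{aligned}
$$
Applying (B4) with $z=|j|$ to the last commutator proves (12). The case $V=0$ is identical, with $\delta=0$.

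**Proof of (13).** Let $j>y_k$; negative $j$ is symmetric. On the range of $\Pi_k$ we have $n_{d,j}=n_j$. Duhamel's formula then bounds the norm in (13) by
$$
\int_0^t\big\|\big[V,d\Gamma(|g_{t'}\rangle\langle g_{t'}|)\big]\Pi_k\big\|\,dt',\qquad g_{t'}=e^{it'h_k}|j\rangle .
$$
Take $z=y_k+1$. Replacing $g_{t'}$ by $\chi_+g_{t'}$ makes the commutator vanish, by (B2). The replacement changes the rank-one operator by at most $2\|(1-\chi_+)g_{t'}\|$ in trace norm. The integrand is therefore at most $4\|V\|\,\|(1-\chi_+)g_{t'}\|$, and (5) gives (13).

## Appendix C: Finite interaction

Let $N_c=1$, and let $\mathcal P$ project onto states with no doubly occupied site. Write $H_U=H'+U(1-\mathcal P)$, so that $H=\mathcal PH'\mathcal P$. With $Z=(1-\mathcal P)H'\mathcal P$,
$$
\big(e^{-itH_U}-e^{-itH}\big)\mathcal P=-i\int_0^te^{-i(t-t')H_U}Ze^{-it'H}\,dt' .
$$
Substitute the identity
$$
UZ=(H_UZ-ZH)-[H',Z]\,\mathcal P .
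$$
The first term produces a total derivative in $t'$. Hence
$$
\big\|\big(e^{-itH_U}-e^{-itH}\big)\mathcal P\big\|\le\frac{2\|Z\|+|t|\,\|[H',Z]\|}{|U|}.
$$

Both $Z$ and $[H',Z]$ act within a bounded distance of the single impurity. In the configuration basis they have bounded entries, and a bounded number of nonzero entries in each row and column. Their norms are therefore bounded independently of $L$. Combined with Theorem 4, this proves (23).
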